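\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[An elementary proof for the fifth-order KdV equation]{An elementary proof of well-posedness for the fifth-order KdV equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenig and Pilod, and independently Guo, Kwak and Kwon, showed that the equation
\[
\partial_tu-\alpha\partial_x^5u=c_1\partial_xu\,\partial_x^2u+c_2\partial_x(u\partial_x^2u)+c_3\partial_x(u^3),\qquad \alpha\neq0,
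\]
is locally well-posed in $H^s(\R)$ for $s\ge2$. We give a short, self-contained proof for all real coefficients. Existence, uniqueness and continuous dependence follow from two energy inequalities, and no dispersive estimate is needed for them. Uniqueness holds in all of $L^\infty_tH^2_x$. The solution is then shown to lie in the short-time Bourgain space of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
\partial_tu-\alpha\partial_x^5u=c_1\partial_xu\,\partial_x^2u+c_2\partial_x(u\partial_x^2u)+c_3\partial_x(u^3),\\
u(\cdot,0)=u_0,
\end{array}\right.
\end{equation}
for a real function $u$ of $(x,t)\in\R^2$, with real coefficients and $\alpha\ne0$. Equations of this form describe long water waves one order beyond the Korteweg--de Vries (KdV) approximation \cite{CGK}. If $c_1=c_2$, the equation is Hamiltonian, and its smooth solutions conserve
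\begin{equation}\label{cons}
M(u)=\int_\R u^2\,dx,\qquad H(u)=\frac12\int_\R\Big(\alpha u_{xx}^2-c_1uu_x^2+\frac{c_3}2u^4\Big)dx .
\end{equation}
The energy space is therefore $H^2(\R)$.

The difficulty of \eqref{ivp} lies in the three derivatives carried by the quadratic terms. They defeat the classical energy method, since $\frac d{dt}\|\partial_x^mu\|_{L^2}^2$ contains $\int u_x(\partial_x^{m+1}u)^2dx$. They also rule out Picard iteration in $H^s(\R)$ when $c_2\neq0$, as Pilod showed in \cite{Pi}. Ponce \cite{Po} obtained local well-posedness for $s\ge4$ from smoothing effects. Kwon \cite{Kw} reached $s>5/2$ by combining dispersive estimates with a cubic correction to the energy. The range $s\ge2$ is due to Kenig and Pilod \cite{KP} and to Guo, Kwak and Kwon \cite{GKK}. Both of these proofs are carried out in the short-time Bourgain spaces of Ionescu, Kenig and Tataru \cite{IKT}.

More is known in other settings. The member of the KdV hierarchy contained in \eqref{ivp} is well-posed in $H^{-1}(\R)$, by methods that use complete integrability \cite{BKV}. For Fourier--Lebesgue spaces, see \cite{Gr,Ca}. On the torus, Kato and Tsugawa \cite{KaTs} proved unconditional well-posedness for $s\ge1$ by three successive normal form reductions; see also McConnell \cite{Mc}. For general coefficients and data in $H^2(\R)$, we know of no proof besides those of \cite{KP,GKK}.

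We give an elementary proof of the main theorem of \cite{KP}, in a somewhat stronger form.

\begin{theorem}\label{main}
For each $R>0$ there is a time $T=T(R)>0$ such that the following holds for all $s\ge2$. If $u_0\in H^s(\R)$ and $\|u_0\|_{H^2}\le R$, then \eqref{ivp} has a solution
\begin{equation}\label{class}
u\in C([-T,T];H^s(\R))\cap F^s(T)\cap B^s(T).
\end{equation}
It is the only solution in $L^\infty([-T,T];H^2(\R))$. The map $u_0\mapsto u$ is continuous from $\{u_0\in H^s:\|u_0\|_{H^2}\le R\}$, with the $H^s$ topology, to $C([-T,T];H^s(\R))$.
\end{theorem}

\begin{remark}
The spaces $F^s(T)$ and $B^s(T)$ are those of \cite{KP}; we recall them in Subsection \ref{spaces}. Theorem 1.1 of \cite{KP} follows on taking $R=\|u_0\|_{H^s}+1$, with the unit ball of $H^s$ around $u_0$ as the neighbourhood on which the flow is continuous.
\end{remark}

\begin{remark}
In \cite{KP}, uniqueness is proved within the class \eqref{class}. For general coefficients, uniqueness in $L^\infty_tH^2(\R)$ appears to be new. On the other hand, \cite{KP,GKK} also contain \textit{a priori} bounds for $5/4\le s<2$. That is a separate result, which we do not reprove.
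\end{remark}

The global result of \cite{KP} follows in the usual way.

\begin{corollary}\label{global}
If $c_1=c_2$, then Theorem \ref{main} holds for every $T>0$.
\end{corollary}

Let us describe the proof, taking $\alpha=1$. It rests on the factorization
\begin{equation}\label{res}
\xi_1^5+\xi_2^5+\xi_3^5=5\xi_1\xi_2\xi_3\,Q,\qquad Q=\tfrac12(\xi_1^2+\xi_2^2+\xi_3^2),
\end{equation}
valid when $\xi_1+\xi_2+\xi_3=0$. In \cite{Kw,KP}, a correction to the energy removes the worst cubic terms, and dispersive estimates control the others. We remove every cubic term that Sobolev's inequality cannot handle. There are two observations.

First, if $m$ is an integer not divisible by $3$, then the \emph{whole} cubic part of $\frac d{dt}\|\partial_x^mu\|_{L^2}^2$ is cancelled by a correction that is a polynomial in $u$ and its derivatives. For $m=2$ the corrected energy is
\[
\int_\R\Big(u_{xx}^2-\frac{2c_1+3c_2}{5}\,uu_x^2\Big)dx .
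\]
This yields $H^m$ bounds whose constants depend only on the $H^2$ norm.

Second, for the difference $v$ of two solutions, only two cubic terms in $\frac d{dt}\|v\|_{L^2}^2$ are troublesome. The symbol of one is divisible by $Q$, and it is cancelled by a correction that is local in a primitive of $v$. The symbol of the other is a multiple of $\xi_1\xi_2\xi_3$, and it is cancelled by the trilinear form with symbol $(1+Q)^{-1}$. This yields an $L^2$ bound for $v$, again with constants depending only on $H^2$ norms.

Interpolation between the two bounds gives well-posedness for all real $s\ge2$. Thus we need none of the dyadic convolution estimates, short-time bilinear and trilinear estimates, Strichartz estimates or frequency-localized energies of \cite{KP}. Nor do we need an $H^s$ estimate for differences, or Ponce's theorem. The space $F^s(T)$ appears only in Subsection \ref{Fs}, where we check that the solution already constructed belongs to it.

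Several of the tools are borrowed. Cubic corrections for \eqref{ivp} are due to Kwon \cite{Kw}, and the one displayed above has the same form as his. They were used without dispersive estimates, at high regularity, by Kenig and Pilod \cite{KP2} and by Tsugawa \cite{Ts}; those papers are the closest to ours in method. Our first correction for differences is an unlocalized version of one in \cite{KP}, and low-frequency weights for differences occur, for instance, in \cite{MV}. Finding corrections by dividing by the resonance function is the normal form idea \cite{Sh}, applied to energies as in \cite{CKSTT,HITW}. The reduction of monomials in Lemma \ref{tame} and the symbolic calculus in Lemma \ref{divide} come from the theory of conservation laws and symmetries \cite{KMGZ,SW}. The interpolation step is the Bona--Smith argument \cite{BS} in its frequency envelope form; see \cite{ABITZ} for a general version.

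Section \ref{notation} fixes notation and records three linear estimates. Section \ref{multi} contains the multilinear lemmas, and Section \ref{energy} the two energy inequalities. Theorem \ref{main} and Corollary \ref{global} are proved in Section \ref{proof}.

\section{Notation, function spaces and linear estimates}\label{notation}

\subsection{Notation}
By a linear change of the time variable we assume that $\alpha=1$, as in \cite{KP}. Implicit constants may always depend on $c_1,c_2,c_3$ and on the Sobolev indices. We write $\partial=\partial_x$, $\|\cdot\|=\|\cdot\|_{L^2(\R)}$, $\jb\xi=(1+\xi^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$. An integral without a differential is taken over $x\in\R$, and is read as a duality pairing when necessary. The Fourier projection onto $\{|\xi|\le\lambda\}$ is denoted by $\Pi_\lambda$.

We use freely that $H^\sigma$ is an algebra for $\sigma\ge1$, and that
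\begin{equation}\label{sob}
\|f\|_{L^\infty}\lesssim\|\widehat f\|_{L^1}\lesssim\|f\|_{H^1},\qquad \|fg\|_{H^{-1}}\lesssim\|f\|_{H^1}\|g\|_{H^{-1}}.
\end{equation}
The last inequality is the dual of the algebra property of $H^1$.

With $\D=\partial_t-\partial^5$, the equation reads
\begin{equation}\label{eq}
\D u=\partial G(u),\qquad G(u)=\frac{c_1}2u_x^2+c_2uu_{xx}+c_3u^3 .
\end{equation}
Since $uu_{xx}=\frac12(u^2)_{xx}-u_x^2$, the map $G:H^\sigma\to H^{\sigma-2}$ is Lipschitz on bounded sets for $\sigma\ge2$. The same holds for $\sigma=1$, because $L^1\subset H^{-1}$.

A \emph{solution} on a compact interval $I$ is a real function $u\in L^\infty(I;H^2)$ that satisfies \eqref{eq} in the sense of distributions. Then $u_t\in L^\infty(I;H^{-3})$. Hence, after modification on a null set of times, $u\in C(I;H^1)$ and $\|u(t)\|_{H^2}\le\|u\|_{L^\infty H^2}$ for every $t\in I$.

\subsection{Function spaces}\label{spaces}
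Let $\eta_0:\R\to[0,1]$ be smooth and even, with $\eta_0(\xi)=1$ for $|\xi|\le5/4$ and $\eta_0(\xi)=0$ for $|\xi|\ge8/5$. For $k\ge1$ put $\eta_k(\xi)=\eta_0(2^{-k}\xi)-\eta_0(2^{1-k}\xi)$, which is supported in $\frac582^k\le|\xi|\le\frac852^k$. For $k\geq 0$, let $P_k$ be the multiplier in $x$ with symbol $\eta_k$. With $\mathcal F$ the space-time Fourier transform, set
\begin{gather*}
\|f\|_X=\sum_{j\ge0}2^{j/2}\big\|\eta_j(\tau-\xi^5)\mathcal Ff\big\|_{L^2(\R^2)},\\
\|f\|_{F^s}^2=\sum_{k\ge0}2^{2ks}\sup_{t_0\in\R}\big\|\eta_0(2^{2k}(t-t_0))P_kf\big\|_X^2 .
\end{gather*}
The space $F^s(T)$ consists of the restrictions to $|t|\le T$ of the functions $f\in L^\infty(\R;L^2)$ with $\|f\|_{F^s}<\infty$. The space $B^s(T)$ consists of the $f\in L^\infty([-T,T];L^2)$ for which
\[
\|f\|_{B^s(T)}^2=\|P_0f(0)\|^2+\sum_{k\ge1}2^{2ks}\sup_{|t|\le T}\|P_kf(t)\|^2<\infty .
\]

\subsection{Linear estimates}
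The following standard facts are used only in Subsection \ref{Fs}. Part (b) is the local smoothing estimate of Kenig, Ponce and Vega \cite{KPV}.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(a)] If $N\ge1$, then $\|f\|_X\lesssim N\|f\|_{L^2(\R^2)}+N^{-1}\|\D f\|_{L^2(\R^2)}$.
\item[(b)] Let $I$ be an interval, let $t_0\in I$, and let $f\in C(I;L^2)$ have bounded spatial frequency support. Then
\[
\|f_{xx}\|_{L^\infty_xL^2_I}\lesssim\|f(t_0)\|+\|\D f\|_{L^1_IL^2_x}.
\]
\item[(c)] If $a\in H^2$ and $f\in H^1$, then $\|P_k(af_x)-aP_kf_x\|\lesssim\|a_x\|_{L^\infty}\|f\|$, uniformly in $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Bound the $j$-th term of $\|f\|_X$ by $C2^{j/2}\|f\|_{L^2(\R^2)}$ if $2^j\le N^2$, and by $C2^{-j/2}\|\D f\|_{L^2(\R^2)}$ otherwise.

(b) The substitution $\tau=\xi^5$ and Plancherel's theorem in $t$ give
\[
\int_\R|\partial^2e^{t\partial^5}\phi(x)|^2\,dt=\tfrac15\|\phi\|^2
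\]
for every $x$. Now use Duhamel's formula and Minkowski's inequality.

(c) Let $\kappa$ be the convolution kernel of $P_k$. After an integration by parts, the function to be estimated is
\[
\int_\R\big[\kappa'(x-y)(a(y)-a(x))-\kappa(x-y)a'(y)\big]f(y)\,dy .
\]
The $L^1$ norms of $\kappa$ and $x\kappa'$ are bounded uniformly in $k$, so Young's inequality applies.
\end{proof}

\section{Multilinear estimates}\label{multi}

\subsection{Polynomial functionals}
Let $\PP_{n,d}$ be the real linear span of the monomials
\[
u\longmapsto\int\partial^{j_1}u\cdots\partial^{j_n}u,\qquad j_1\ge\dots\ge j_n\ge0,\quad j_1+\dots+j_n=d,
\]
defined for real $u\in H^\infty=\bigcap_\sigma H^\sigma$. For $A\in\PP_{n,d}$, we write $A'(u)\phi$ for the derivative of $A$ at $u$ in the direction $\phi$.

\begin{lemma}\label{tame}
Let $m\ge1$, $n\ge3$ and $d\le2m+1$ be integers, and let $A\in\PP_{n,d}$. Then
\[
|A(u)|\lesssim_A\|u\|_{H^2}^{n-2}\|u\|_{H^m}^2 .
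\]
\end{lemma}

\begin{proof}
Consider a monomial with $j_1>j_2$, in which exactly $r\ge0$ indices equal $j_1-1$. Write
\[
\partial^{j_1}u\,(\partial^{j_1-1}u)^r=\frac1{r+1}\,\partial\big((\partial^{j_1-1}u)^{r+1}\big)
\]
and integrate by parts. The other factors have order at most $j_1-2$, so we obtain a combination of monomials whose largest index is $j_1-1$. By repeating this step, we reduce to the case where $A$ is a monomial with $j_1=j_2=j$. Then $j\le m$, $3j_3\le2m+1$, and
\begin{equation}\label{tame1}
|A(u)|\lesssim\|u\|_{H^j}^2\prod_{i\ge3}\|u\|_{H^{j_i+1}} .
\end{equation}
If $m\le2$, then $j_3\le1$ and we are done.

If $m\ge3$, then $j_3+1\le m$. For $u\neq0$, define $\mu\ge1$ by $\|u\|_{H^m}=\mu^{m-2}\|u\|_{H^2}$. By interpolation, $\|u\|_{H^l}\le\mu^{(l-2)_+}\|u\|_{H^2}$ for $l\le m$, where $a_+=\max(a,0)$. So the right side of \eqref{tame1} is at most $\mu^\nu\|u\|_{H^2}^n$, with
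\[
\nu=2(j-2)_++\sum_{i\ge3}(j_i-1)_+ .
\]
If $j_3\le1$, then $\nu=2(j-2)_+$. If $j_3\ge2$, then $j\ge2$ and $\nu\le d-5$. In both cases $\nu\le2(m-2)$, as required.
\end{proof}

Call an integer $m\ge2$ \emph{admissible} if it is not divisible by $3$.

\begin{lemma}\label{divide}
If $m$ is admissible and $A\in\PP_{3,2m+3}$, then there is $\Phi\in\PP_{3,2m-2}$ such that $\Phi'(u)\partial^5u=A(u)$ for all $u$.
\end{lemma}

\begin{proof}
Associate with each real polynomial $p(y_1,y_2,y_3)$ a functional $A_p$, linearly in $p$, by sending $y_1^{j_1}y_2^{j_2}y_3^{j_3}$ to $\int\partial^{j_1}u\,\partial^{j_2}u\,\partial^{j_3}u$. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials. Permuting the variables does not change $A_p$. If $e_1$ divides $p$, then the integrand is a derivative and $A_p=0$. Since $y_1^5+y_2^5+y_3^5\equiv-5e_2e_3$ modulo $e_1$, we have
\[
A_q'(u)\partial^5u=-5A_{e_2e_3q}(u)
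\]
for every $q$.

By symmetrizing and reducing modulo $e_1$, we may write $A=A_p$, where $p$ is a combination of products $e_2^ae_3^b$ with $2a+3b=2m+3$. Here $b\neq0$ by parity, and $a\neq0$ because $3\nmid m$. Hence $p=-5e_2e_3q$ with $q$ homogeneous of degree $2m-2$. Take $\Phi=A_q$.
\end{proof}

\subsection{A trilinear form}
For a function $p$ on the plane $\xi_1+\xi_2+\xi_3=0$, set
\[
\Lambda[p](f_1,f_2,f_3)=\frac1{4\pi^2}\int_{\R^2}p\,\widehat f_1(\xi_1)\widehat f_2(\xi_2)\widehat f_3(\xi_3)\,d\xi_1d\xi_2 ,
\]
so that $\Lambda[1](f_1,f_2,f_3)=\int f_1f_2f_3$. If $|p|\lesssim\prod_j\jb{\xi_j}^{a_j}$, then Young's inequality and \eqref{sob} give
\begin{equation}\label{young}
|\Lambda[p](f_1,f_2,f_3)|\lesssim\|f_1\|_{H^{a_1+1}}\|f_2\|_{H^{a_2}}\|f_3\|_{H^{a_3}} .
\end{equation}
If $p$ is bounded and the $f_j$ are Lipschitz in time with values in every $H^\sigma$, then \eqref{res} gives
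\begin{equation}\label{leibniz}
\begin{split}
\frac d{dt}\Lambda[p](f_1,f_2,f_3)={}&-5\Lambda[Qp](\partial f_1,\partial f_2,\partial f_3)+\Lambda[p](\D f_1,f_2,f_3)\\
&+\Lambda[p](f_1,\D f_2,f_3)+\Lambda[p](f_1,f_2,\D f_3).
\end{split}
\end{equation}
We also note that, on the plane,
\begin{equation}\label{Q}
Q=-(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3)=\xi_3^2-\xi_1\xi_2 .
\end{equation}
Define $\T=\Lambda[(1+Q)^{-1}]$. Its symbol is real and even, so $\T$ is real on real functions.

\begin{lemma}\label{form}
If $a_1,a_2,a_3\ge0$ and $a_1+a_2+a_3=2$, then
\begin{equation}\label{form1}
|\T(f_1,f_2,f_3)|\lesssim\|f_1\|_{H^{1-a_1}}\|f_2\|_{H^{-a_2}}\|f_3\|_{H^{-a_3}} .
\end{equation}
Moreover, for $w,f\in H^2$,
\begin{equation}\label{form2}
|\T(w,f,\partial^3(wf))|\lesssim\|w\|_{H^2}^2\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\jb{\xi_j}^2\le2(1+Q)$ for each $j$, \eqref{form1} follows from \eqref{young}. Next, $\T(w,f,\partial^3(wf))=-i\Lambda[\xi_3^3/(1+Q)](w,f,wf)$, and by \eqref{Q},
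\[
\frac{\xi_3^3}{1+Q}=\xi_3+\frac{\xi_1\xi_2\xi_3-\xi_3}{1+Q}.
\]
The first summand contributes $-\int wf\,\partial(wf)=0$. The second is bounded by $|\xi_1|+1$, because $|\xi_2\xi_3|\le Q$ and $|\xi_3|\le1+Q$. By \eqref{young}, it contributes at most $C\|w\|_{H^2}\|f\|\|wf\|$.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{Estimates for a smooth solution}
We include a viscous term, which will serve to construct solutions:
\begin{equation}\label{visc}
\D u=\partial G(u)-\epsilon\partial^4u,\qquad0\le\epsilon\le1 .
\end{equation}

\begin{proposition}\label{propE}
For each admissible $m$ there is a constant $C_m\ge1$, independent of $\epsilon$, with the following property. If $0<T\le1$, and $u\in C^1([0,T];H^\infty)$ is a real solution of \eqref{visc} with $\sup_t\|u(t)\|_{H^2}\le1$, then
\[
\sup_{0\le t\le T}\|u(t)\|_{H^m}\le C_m\|u(0)\|_{H^m}.
\]
\end{proposition}

\begin{proof}
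For each $j\ge0$,
\[
\frac d{dt}\|\partial^ju\|^2+2\epsilon\|\partial^{j+2}u\|^2=2\int\partial^ju\,\partial^{j+1}G(u),
\]
and the right side belongs to $\PP_{3,2j+3}+\PP_{4,2j+1}$. By Lemma \ref{divide}, there is $\Phi\in\PP_{3,2m-2}$ such that its cubic part for $j=m$ equals $-\Phi'(u)\partial^5u$. Put
\[
E(u)=\|\partial^mu\|^2+\Phi(u)+K\|u\|^2 .
\]
Lemma \ref{tame} and interpolation give $|\Phi(u)|\le C\|u\|_{H^{m-1}}^2\le\frac12\|\partial^mu\|^2+C'\|u\|^2$. We can therefore fix $K=K(m)$ so that $E(u)\sim\|u\|_{H^m}^2$. By the choice of $\Phi$,
\[
\frac d{dt}E(u)\le-2\epsilon\|\partial^{m+2}u\|^2-\epsilon\,\Phi'(u)\partial^4u+A(u),
\]
where $A\in\PP_{4,2m+1}+\PP_{5,2m-1}+\PP_{3,3}+\PP_{4,1}$ does not depend on $\epsilon$. Lemma \ref{tame} gives $|A(u)|\lesssim\|u\|_{H^m}^2$. The functional $\Phi'(u)\partial^4u$ lies in $\PP_{3,2m+2}$, so the same lemma gives
\[
|\Phi'(u)\partial^4u|\le C\|u\|_{H^{m+1}}^2\le\|\partial^{m+2}u\|^2+C'\|u\|^2 .
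\]
Hence $\frac d{dt}E(u)\lesssim E(u)$, and Gronwall's lemma completes the proof.
\end{proof}

\subsection{Estimates for the difference of two solutions}
The next estimate requires no regularity beyond $L^\infty_tH^2_x$.

\begin{proposition}\label{propD}
Let $u_1,u_2$ be solutions on $[-T,T]$ with $\|u_i\|_{L^\infty H^2}\le R$, and let $\psi=u_1(0)-u_2(0)$. Then
\begin{equation}\label{diff}
\sup_{|t|\le T}\|u_1(t)-u_2(t)\|^2\le C(R,T)\big(\|\psi\|^2+\|\Pi_1\psi\|\big).
\end{equation}
\end{proposition}

This is a H\"older bound in general, and a Lipschitz bound when the data agree at frequencies $|\xi|\le1$. We shall use both.

\begin{proof}
Implicit constants may depend on $R$ and $T$. Put
\[
v=u_1-u_2,\qquad w=\tfrac12(u_1+u_2),\qquad z=c_3(u_1^2+u_1u_2+u_2^2).
\]
Then $\|w\|_{H^2}+\|z\|_{H^2}+\|\D w\|_{H^{-1}}\lesssim1$. Moreover $\D v=\partial Lv$, where
\[
Lf=c_2(wf_{xx}+w_xf_x+w_{xx}f)+(c_1-c_2)w_xf_x+zf .
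\]

\noindent\textit{The primitive.} Let $h=\Pi_1\psi$, which does not depend on $t$, and define
\[
f=v-h,\qquad V(t)=\partial^{-1}(\psi-h)+\int_0^t(\partial^4v+Lv)\,dt' .
\]
Then $V_x=f$ and $\|V(0)\|_{H^1}\lesssim\|\psi\|$. Since $V$ is bounded in $H^{-2}$ and $V_x$ is bounded in $H^2$, we have $\|V\|_{H^3}\lesssim1$. Furthermore,
\begin{equation}\label{Veq}
\D V=Lf+g,\qquad g=\partial^4h+Lh,\qquad\|g\|\lesssim\|h\| .
\end{equation}
In particular, $\D V$ is bounded in $L^2$.

\smallskip
\noindent\textit{The cubic terms.} The two terms that cannot be bounded by $\|V\|_{H^1}^2$ are
\[
J_1=\int(w_xf_x^2+2w_{xx}ff_x),\qquad J_2=\int w_xf_x^2 .
\]
By \eqref{Q}, $J_1=\Lambda[Q](w_x,f,f)$. The skew-symmetry of $\partial^5$, formula \eqref{leibniz} and the identity $\frac Q{1+Q}=1-\frac1{1+Q}$ give
\begin{align}
\frac d{dt}\|V\|^2&=2\int V\D V,\qquad\frac d{dt}\|f\|^2=-2\int f_x\D V,\label{d1}\\
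\frac d{dt}\int wV^2&=-5J_1+\int V^2\D w+2\int wV\D V,\label{d2}\\
\frac d{dt}\T(w,f,f)&=-5J_2+5\T(w_x,f_x,f_x)+\T(\D w,f,f)+2\T(w,f,\partial\D V).\label{d3}
\end{align}
To justify these identities, write them first for $\Pi_\lambda w$ and $\Pi_\lambda V$, which are Lipschitz in time with values in every $H^\sigma$, and integrate in time. By \eqref{sob} and \eqref{form1}, each term is a bounded multilinear expression in $w\in H^2$, $V\in H^3$, $\D w\in H^{-1}$ and $\D V\in L^2$. As $\Pi_\lambda$ commutes with $\D$, we may let $\lambda\to\infty$ by dominated convergence. So the four quantities being differentiated are absolutely continuous, and \eqref{d1}--\eqref{d3} hold for almost every $t$.

Inserting \eqref{Veq} into the second identity of \eqref{d1} and integrating by parts, we find
\begin{equation}\label{d4}
\frac d{dt}\|f\|^2=-c_2J_1-2(c_1-c_2)J_2+\int z_xf^2-2\int f_xg .
\end{equation}
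Thus $J_1$ and $J_2$ cancel in the derivative of
\[
\widetilde E=\|f\|^2-\frac{c_2}5\int wV^2-\frac{2(c_1-c_2)}5\,\T(w,f,f)+K\|V\|^2 .
\]
The two middle terms are $O(\|V\|^2)$, by \eqref{sob} and by \eqref{form1} with $(a_1,a_2,a_3)=(0,1,1)$. We fix $K$ so large that $\widetilde E\sim\|V\|_{H^1}^2$.

\smallskip
\noindent\textit{The remaining terms.} We claim that every other term in $\frac d{dt}\widetilde E$ is bounded by a constant times $\|V\|_{H^1}^2+\|h\|$. This is clear for the last two terms of \eqref{d4}, since $\|f_x\|\lesssim1$. It holds for $\int V^2\D w$ because $H^1$ is an algebra. For $\T(w_x,f_x,f_x)$ and $\T(\D w,f,f)$, use \eqref{form1} with the exponents $(0,1,1)$ and $(2,0,0)$ respectively.

Three terms containing $\D V$ are left. Write
\[
\D V=c_2\partial^2(wf)+r,\qquad r=(c_1-2c_2)w_xf_x+zf+g .
\]
By \eqref{sob}, $\|r\|_{H^{-1}}\lesssim\|f\|+\|h\|$. Using \eqref{form1} with the exponents $(0,0,2)$, we get
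\[
\Big|\int Vr\Big|+\Big|\int wVr\Big|+|\T(w,f,r_x)|\lesssim\|V\|_{H^1}\|r\|_{H^{-1}}\lesssim\|V\|_{H^1}^2+\|h\| .
\]
The contributions of $\partial^2(wf)$ are
\[
\int V\partial^2(wf)=-\frac12\int w_xf^2,\qquad\int wV\partial^2(wf)=\int(ww_{xx}Vf+ww_xf^2),
\]
and $\T(w,f,\partial^3(wf))$. All three are $O(\|V\|_{H^1}^2)$, the first two by \eqref{sob} and the third by \eqref{form2}. This proves the claim.

We have shown that $|\frac d{dt}\widetilde E|\lesssim\widetilde E+\|h\|$. Gronwall's lemma gives $\|f(t)\|^2\lesssim\|\psi\|^2+\|h\|$, and \eqref{diff} follows because $v=f+h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Smooth solutions}

\begin{proposition}\label{smooth}
For each $R>0$ there is $T=T(R)>0$ with the following property. If $u_0\in H^\infty$ and $\|u_0\|_{H^2}\le R$, then \eqref{ivp} has a solution on $[-2T,2T]$ such that, for every admissible $m$,
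\begin{equation}\label{smooth1}
\sup_{|t|\le2T}\|u(t)\|_{H^m}\le C(m,R)\|u_0\|_{H^m}.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq} is invariant under $u\mapsto u(-x,-t)$ and under $u\mapsto\lambda^2u(\lambda x,\lambda^5t)$. For $0<\lambda\le1$, the second map multiplies the $H^2$ norm of the data by at most $\lambda^{3/2}$. It therefore suffices to construct the solution on $[0,1]$ when $\|u_0\|_{H^2}\le1/(2C_2)$, with $C_2$ as in Proposition \ref{propE}.

Let $0<\epsilon\le1$. For $t>0$ and $\theta\ge0$, the operator $e^{t(\partial^5-\epsilon\partial^4)}$ maps $H^\sigma$ to $H^{\sigma+\theta}$ with norm $O(1+(\epsilon t)^{-\theta/4})$. Take $\theta=3$. The contraction principle then gives a maximal solution $u^\epsilon\in C([0,T_\epsilon);H^2)$ of \eqref{visc} with data $u_0$, whose $H^2$ norm is unbounded if $T_\epsilon<\infty$. With $\theta=7/2$, Duhamel's formula improves continuity in $H^\sigma$ to continuity in $H^{\sigma+1/2}$, for each $\sigma\ge2$. So $u^\epsilon\in C^1([0,T_\epsilon);H^\infty)$.

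By Proposition \ref{propE}, as long as $t\le1$ and $\|u^\epsilon\|_{H^2}$ has not exceeded $1$, this norm is at most $1/2$. By continuity, $T_\epsilon>1$ and $\|u^\epsilon\|_{H^2}\le1/2$ on $[0,1]$. The same proposition now gives $\|u^\epsilon(t)\|_{H^m}\le C_m\|u_0\|_{H^m}$ on $[0,1]$ for all admissible $m$.

In particular, for each $j$ the functions $\partial^ju^\epsilon$ and $\partial_t\partial^ju^\epsilon$ are bounded on $\R\times[0,1]$, uniformly in $\epsilon$. By the Arzel\`a--Ascoli theorem, $u^\epsilon$ and all its $x$-derivatives converge locally uniformly along some sequence $\epsilon\to0$. The limit solves \eqref{ivp}, and it inherits the $H^m$ bounds by Fatou's lemma.
\end{proof}

\subsection{Uniqueness and existence}
Uniqueness in $L^\infty([-T,T];H^2)$ is the case $\psi=0$ of Proposition \ref{propD}.

Let $s\ge2$ and $u_0\in H^s$ with $\|u_0\|_{H^2}\le R$. Take $T=T(R)$ from Proposition \ref{smooth}, and fix an admissible $m>s$. In this subsection and the next, suprema are over $|t|\le2T$, and constants depend only on $R$, $s$ and $m$.

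For $n\ge0$, let $u^{(n)}$ be the solution with data $\Pi_{2^n}u_0$. These solutions are uniformly bounded in $H^2$, and their data agree for $|\xi|\le1$. By Proposition \ref{propD}, they converge in $C([-2T,2T];L^2)$ to a function $u$, and
\begin{equation}\label{approx}
\sup_t\|u-u^{(n)}\|\lesssim\|u_0-\Pi_{2^n}u_0\| .
\end{equation}
The limit is bounded in $H^2$, and by interpolation the convergence holds in $C([-2T,2T];H^1)$. Hence $u$ is a solution with data $u_0$.

Put $a_k=\sup_t\|P_ku\|$. Writing $u=(u-u^{(k)})+u^{(k)}$ and using \eqref{approx} and \eqref{smooth1}, we obtain
\[
a_k\lesssim\|u_0-\Pi_{2^k}u_0\|+2^{-km}\|\Pi_{2^k}u_0\|_{H^m}\lesssim\big\|\min(1,2^{-k}\jb\xi)^m\,\widehat u_0\big\| .
\]
Since $0<s<m$, summing geometric series under the integral sign gives
\begin{equation}\label{tail}
\Big(\sum_{k\ge n}2^{2ks}a_k^2\Big)^{1/2}\lesssim\rho_n(u_0):=\big\|\min(1,2^{-n}\jb\xi)^{m-s}\jb\xi^s\,\widehat u_0\big\| .
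\end{equation}
Each $\rho_n$ is a continuous seminorm on $H^s$, and $\rho_n(u_0)\to0$ by dominated convergence. Thus $u\in B^s(2T)$, and the series $\sum_kP_ku$ converges in $H^s$ uniformly in time. Its terms are continuous in time, so $u\in C([-2T,2T];H^s)$.

\subsection{Continuity of the flow map}
Let $\tilde u$ be the solution with data $\tilde u_0\in H^s$, where $\|\tilde u_0\|_{H^2}\le R$. By \eqref{tail}, for every $n$,
\[
\sup_t\|u-\tilde u\|_{H^s}\lesssim2^{ns}\sup_t\|u-\tilde u\|+\rho_n(u_0)+\rho_n(\tilde u_0).
\]
As $\tilde u_0\to u_0$ in $H^s$, the right side tends to $2\rho_n(u_0)$, by Proposition \ref{propD}. Letting $n\to\infty$ proves continuity.

\subsection{Membership in $F^s(T)$}\label{Fs}
The following proposition supplies the last assertion of Theorem \ref{main}.

\begin{proposition}\label{propF}
Let $s\ge2$ and $T>0$. Every solution $u$ on $[-2T,2T]$ that belongs to $B^s(2T)$ also belongs to $F^s(T)$.
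\end{proposition}

\begin{proof}
Constants may depend on $u$ and $T$, but not on $k$. Let $a_j=\sup_{|t|\le2T}\|P_ju\|$. For $k\ge1$ put
\[
N=2^k,\qquad b_k=N^{-1}\sum_{j\ge\max(k-3,0)}2^ja_j .
\]
Then $a_k\le b_k$. Since $s>1$, Young's inequality for sequences shows that $(2^{ks}b_k)\in\ell^2$.

\smallskip
\noindent\textit{The main part of the nonlinearity.} We claim that, at each time,
\begin{equation}\label{para}
\|P_kG(u)-c_2uP_ku_{xx}\|\lesssim Nb_k .
\end{equation}
Let $\ell=\Pi_{N/8}u$ and $h=u-\ell$. The Fourier supports show that $P_k\ell=P_kG(\ell)=0$ and $\|h\|_{H^1}\lesssim Nb_k$. Also
\[
G(u)-G(\ell)=c_2uh_{xx}+c_2\ell_{xx}h+\frac{c_1}2(u_x+\ell_x)h_x+c_3(u^2+u\ell+\ell^2)h .
\]
The last three terms are $O(\|h\|_{H^1})$ in $L^2$. By Lemma \ref{linear}(c), so is $P_k(uh_{xx})-uP_kh_{xx}$. As $P_kh=P_ku$, this proves \eqref{para}.

\smallskip
\noindent\textit{Short time intervals.} Let $0<\delta\le1$, and let $I\subset[-2T,2T]$ be an interval of length at most $\delta^2N^{-2}$. The quantity $Y=\|P_kG(u)\|_{L^2(\R\times I)}$ is finite. By Lemma \ref{linear}(b),
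\[
\|P_ku_{xx}\|_{L^\infty_xL^2_I}\lesssim a_k+N|I|^{1/2}Y\le a_k+\delta Y .
\]
Let $u^\flat=\Pi_{N^{2/3}}u$. Since $u$ is bounded in $H^2$ and $u_t$ in $H^{-3}$, we have $\|u-u^\flat\|_{L^\infty}\lesssim N^{-1}$ and $\|\partial_tu^\flat\|\lesssim N^2$. Therefore, for any $t_1\in I$,
\[
\|u^\flat\|_{L^2_xL^\infty_I}\le\|u^\flat(t_1)\|+\int_I\|\partial_tu^\flat\|\,dt\lesssim1 .
\]
Together with \eqref{para}, these bounds give
\begin{align*}
Y&\lesssim|I|^{1/2}\big(Nb_k+N^{-1}N^2a_k\big)+\|u^\flat\|_{L^2_xL^\infty_I}\|P_ku_{xx}\|_{L^\infty_xL^2_I}\\
&\lesssim b_k+\delta Y .
\end{align*}
The constant does not depend on $\delta$, $I$ or $k$. Fixing $\delta$ small, we conclude that $Y\lesssim b_k$.

\smallskip
\noindent\textit{Conclusion.} Choose $\chi\in C_c^\infty((-2T,2T))$ equal to $1$ on $[-T,T]$. For $t_0\in\R$, let $\theta(t)=\eta_0(N^2(t-t_0))\chi(t)$. Then $|\theta'|\lesssim N^2$, and the support of $\theta$ is covered by a bounded number of intervals $I$ as above. Since $\D(\theta P_ku)=\theta'P_ku+\theta\,\partial P_kG(u)$, we get
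\[
\|\theta P_ku\|_{L^2(\R^2)}\lesssim N^{-1}b_k,\qquad\|\D(\theta P_ku)\|_{L^2(\R^2)}\lesssim Nb_k .
\]
Lemma \ref{linear}(a) yields $\|\theta P_ku\|_X\lesssim b_k$, uniformly in $t_0$. For $k=0$ and $N=1$, both norms in the last display are bounded because $G(u)\in L^\infty_tL^2_x$, and so $\|\theta P_0u\|_X\lesssim1$. Hence $\|\chi u\|_{F^s}<\infty$, and $u\in F^s(T)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The Hamiltonian case}

\begin{proof}[Proof of Corollary \ref{global}]
When $c_1=c_2$, the quantities \eqref{cons} are conserved by the smooth solutions of Proposition \ref{smooth}. By continuous dependence, they are conserved by all the solutions of Theorem \ref{main}. The Gagliardo--Nirenberg inequalities
\[
\Big|\int uu_x^2\Big|\lesssim\|u\|^{7/4}\|u_{xx}\|^{5/4},\qquad\int u^4\lesssim\|u\|^{7/2}\|u_{xx}\|^{1/2}
\]
then bound $\|u(t)\|_{H^2}$ in terms of $R$ alone. The local existence time depends only on this bound, so finitely many applications of Theorem \ref{main} cover any interval $[-2T,2T]$. They give continuous dependence and $u\in C([-2T,2T];H^s)\cap B^s(2T)$. Proposition \ref{propF} gives $u\in F^s(T)$, and Proposition \ref{propD} gives uniqueness.
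\end{proof}

\end{document}
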